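\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\def\nn{\nonumber}
\def\vis{{\rm v}}
\def\hid{{\rm h}}
\def\MP{M_{\rm P}}

\begin{document}

\title{GRAVITATIONAL SOFT MASSES\\ IN BRANCHED EXTRA DIMENSIONS}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine when bulk gravitational loops can induce positive scalar squared masses in five-dimensional sequestered models with $F$-type supersymmetry breaking and no localized kinetic terms. The extra dimension may be any ghost-free tree of warped segments joined at branes. If the tree has no junction away from the visible brane, the induced squared masses are never positive, whatever the number of branes, the warping and the auxiliary fields. If it has such a junction, they are positive in an open region of parameter space. We construct a stabilized model with three segments in which they cure the tachyonic sleptons of anomaly mediation. It needs neither a localized kinetic term nor a hidden $D$-term.
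\end{abstract}

\section{Introduction}

A theory of supersymmetry breaking has to explain why the soft scalar masses are almost independent of flavour. Sequestering does this by separating the visible and the hidden sectors along an extra dimension \cite{RS}. Contact terms between them are then excluded, and the soft terms come from two calculable quantum effects. One is anomaly mediation \cite{RS,GLMR}, which gives acceptable gaugino masses but tachyonic sleptons. The other is a universal squared mass $m_0^2$ induced by loops of the bulk supergravity fields. The two can be of the same size \cite{CLMP}, and the fate of the scenario then depends on the sign of $m_0^2$.

For two branes, this quantity was computed in refs.~\cite{GR,RSS,Buch} in flat space and in ref.~\cite{GRRST} with warping. The one-loop K\"ahler function was later extended to general bulk matter in ref.~\cite{Sakamura}. The outcome for the minimal theory is reviewed by Scrucca in ref.~\cite{Scrucca}. The brane-mediated part of $m_0^2$ is negative, and a numerical study shows that the radion-mediated part is negative too, unless gravity has a kinetic term localized on the hidden brane. In the viable models this term must be very large, and ref.~\cite{Scrucca} ends by asking whether such a situation can arise naturally. It was then found in ref.~\cite{Falkowski} that the effect of a large localized term depends on how the brane is regularized. The other known way to make these loops give a positive result is to break supersymmetry mostly through a hidden $D$-term \cite{GRS,SS}.

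In this paper we keep $F$-type breaking and minimal supergravity in the bulk, and let the extra dimension be an arbitrary tree of segments. We find that, without ghosts or localized kinetic terms, \emph{$m_0^2$ can be positive if and only if three or more segments meet at some brane other than the visible one}. The negative half of this statement proves the two-brane observation for every warping, and extends it to any number of branes and radions. The positive half replaces the localized kinetic term by a feature of the geometry. A single triple junction, with lengths and curvatures that are not tuned, is enough for a stabilized model with non-tachyonic sleptons.

Several of the ingredients are known. The radions of multi-brane intervals were studied in refs.~\cite{KMPP,BF}, and throats joined at a common brane in refs.~\cite{DKKLS,CCGT}. The negative reflection coefficient of a junction appears in ref.~\cite{CCGT}, and it was shown in ref.~\cite{FKW} that a junction can make a scalar Casimir force repulsive. The change of sign that we use has the same origin. The negative result rests instead on a convexity property of the graviton propagator, akin to Pr\'ekopa's theorem \cite{Prekopa}, which we prove with the concavity maximum principle of ref.~\cite{Korevaar}.

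\section{Sequestered models with several branes}

We take the internal space to be a finite tree. Its vertices $i$ are 3-branes, and its edges $e$ are segments of length $L_e$. Each segment carries minimal gauged 5D supergravity, with a common fundamental scale $M_5$ and its own curvature scale. The background is
\begin{equation}
ds^2 = e^{-2\sigma(y)}\eta_{\mu\nu}dx^\mu dx^\nu + dy^2 \;,
\end{equation}
where $\sigma$ is continuous on the tree and linear on each segment. We call $k_{e,i}$ the slope of $\sigma$ along $e$, moving away from its end $i$. The tension of the brane $i$ is tuned to $6M_5^3\sum_{e\ni i}k_{e,i}$. Each segment is counted twice in the action, so that a single one reproduces the $S^1/{\bf Z}_2$ conventions of ref.~\cite{Scrucca}. We assume $k_{e,i}\neq0$ and treat flat segments as limits, in which all our final expressions are smooth.

In the off-shell formulation of the theory \cite{offshell}, the bulk fields induce at each end of a segment an $N=1$ conformal gravity multiplet and a chiral compensator. The bulk action is invariant by itself under the corresponding local transformations, which is why any 4D supergravity action can be placed on a brane. We define the theory on the tree by identifying the multiplets induced by all the segments that end on the same brane. These multiplets transform in the same way, so local supersymmetry is preserved. From the point of view of one segment, the rest of the tree is a particular kind of brane sector. For the metric, this prescription gives the junction conditions of ref.~\cite{CCGT}.

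The visible fields $\Phi_\vis$ live on one brane, where we set $\sigma=0$. Hidden chiral fields $\Phi_\hid$ may live on any of the others. As in ref.~\cite{Scrucca}, we assume that the matter scalars have negligible VEVs and that there are no $D$-terms. We also assume that the sector stabilizing the radions neither distorts the background nor couples directly to the visible fields. For the moment we allow localized gravitational kinetic terms, with coefficients $M_i^2\ge0$.

Each segment has a radion multiplet $T_e$, with ${\rm Re}\,T_e=L_e$. The compensators at its two ends are related by $S_j=S_i\,e^{-k_{e,i}T_e}$, and it contributes $-3M_5^3(S_iS_i^\dagger-S_jS_j^\dagger)/k_{e,i}$ to the low-energy K\"ahler function \cite{BNZ,LSwarp}. Adding the segments and the branes, and writing $S=S_\vis$, we get
\begin{equation}
\Omega\,SS^\dagger=\sum_i\big(\!-3\mu_i+\Phi_i\Phi_i^\dagger\big)S_iS_i^\dagger\;,\qquad
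\mu_i=M_i^2+M_5^3\sum_{e\ni i}\frac1{k_{e,i}}\;.
\label{tree}
\end{equation}
The compensator can be absorbed into $\Phi_\vis$, so no soft mass arises classically. The Planck mass is given by $\MP^2=\sum_i\mu_i e^{-2\sigma_i}$, and is always positive. One combination of the $S_i$ is unphysical, and the others must have positive kinetic terms. The absence of ghosts therefore requires that
\begin{equation}
\mbox{exactly one $\mu_i$ is positive, and all the others are negative.}
\label{ghost}
\end{equation}
For an interval with $M_i=0$, this is the condition of ref.~\cite{BF}. It does not involve the lengths $L_e$, and we impose it throughout.

\section{One-loop corrections}

The soft masses are determined by the term $\Delta Z\,\Phi_\vis\Phi_\vis^\dagger$ in the one-loop K\"ahler function. To compute it we use two results of ref.~\cite{GRRST}, obtained in the linearized superfield formalism of ref.~\cite{LLP}. The first is that the superspin $3/2$ part of the gravitational superfield is gauge-invariant, mixes with nothing, and has the same kinetic operator as the transverse traceless graviton. On the tree, and at Euclidean momentum $p$, this is the operator ${\cal K}(p)$ of a continuous real scalar $\varphi$ with quadratic form
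\begin{equation}
Q[\varphi]=2M_5^3\sum_e\int_e\! dy\,\Big(p^2e^{-2\sigma}\varphi^2+e^{-4\sigma}\varphi'^2\Big)
+p^2\sum_i\Big(M_i^2-\frac13\Phi_i\Phi_i^\dagger\Big)e^{-2\sigma_i}\varphi_i^2\;.
\label{Q}
\end{equation}
The second is that a superspin $3/2$ field with kinetic operator ${\cal K}$ contributes
\begin{equation}
\Delta\Omega=\int\!\frac{d^4p}{(2\pi)^4}\,\frac{-2}{p^2}\,\ln\det{\cal K}(p)\;,
\label{logdet}
\end{equation}
with each length $L_e$ promoted to $(T_e+T_e^\dagger)/2$.

We must check that the other superspins remain irrelevant when there are many radions. Let us first integrate out the interior of each segment, at fixed values of the multiplets induced on its ends. The resulting determinant does not depend on the brane matter. The remaining quadratic action is invariant under independent 4D gauge transformations on each brane. It thus depends only on the two gauge-invariant parts of each induced multiplet, of superspin $3/2$ and $0$.

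The superspin $0$ action is fixed by any one of its components, and we choose the conformal mode $\chi_i(x)$ of the induced metric. At linear order, the solution with arbitrary $\chi_i$ is the undeformed ${\rm AdS}_5$ space, with the ends of the segment moved to $z=z_i(1-\chi_i(x))$ in Poincar\'e coordinates. Its bulk action is proportional to the enclosed volume, which is the difference of two terms evaluated at the two ends. The tension and Gibbons--Hawking terms also refer to one end at a time. Hence the superspin $0$ action does not connect different branes, at any momentum. The same is true of the matter fluctuations, and of the gauge-fixing terms, which can be chosen brane by brane. All these sectors can only generate terms of the form $f_i(\Phi_i,\Phi_i^\dagger)S_iS_i^\dagger$, which preserve sequestering.

The relevant part of $\Delta Z$ therefore follows from eq.~(\ref{logdet}). Let $G_{ij}(p)$ be the brane-to-brane propagator defined by $Q$, and let $G=G_{\vis\vis}$. Then
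\begin{equation}
\Delta Z=\frac23\int\!\frac{d^4p}{(2\pi)^4}\,G(p)\;,\qquad
\frac1{G(p)}=\min_{\varphi_\vis=1}Q[\varphi]\;.
\label{DZ}
\end{equation}
The second formula shows that $G$ lies between the values obtained by cutting the tree at a fixed distance from the visible brane, with either Dirichlet or Neumann conditions. These values differ by an exponentially small amount at large $p$. The divergence of $\Delta Z$ is thus independent of the radions and of the hidden fields.

The soft mass is $m_0^2=-[\Delta Z]_D$. Using $\partial G/\partial M_\hid^2=-p^2e^{-2\sigma_\hid}G_{\vis\hid}^2$, we find
\begin{equation}
m_0^2=-\frac1{12\pi^2}\int_0^\infty\! dp\,p^3\bigg[\frac14\sum_{e,e'}\frac{\partial^2G}{\partial L_e\partial L_{e'}}F_{T_e}F_{T_{e'}}^*
+\frac{p^2}3\sum_\hid e^{-2\sigma_\hid}G_{\vis\hid}^2\,|F_\hid|^2\bigg]\;.
\label{master}
\end{equation}
As a check, a single flat segment with $M_i=0$ has $G=\coth(pL)/(2M_5^3p)$ and $G_{\vis\hid}=G/\cosh(pL)$. This gives
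\begin{equation}
m_0^2=-\frac{2\zeta(3)}{\pi^2}\frac{|F_T|^2}{M_5^3(2L)^5}-\frac{\zeta(3)}{6\pi^2}\frac{|F_\hid|^2}{M_5^6(2L)^4}\;,
\end{equation}
in agreement with refs.~\cite{RSS,Buch}. Notice also that for $M_i=0$ eq.~(\ref{master}) involves the brane sources only up to second order, whereas the ambiguity found in ref.~\cite{Falkowski} starts at third order.

The brane-mediated term in eq.~(\ref{master}) is negative on any tree. A positive result is therefore possible precisely when $\Delta Z$ fails to be a convex function of the lengths. We call a model \emph{branched} if three or more segments meet at some brane other than the visible one, and \emph{unbranched} otherwise. We now consider the two cases in turn.

\section{Unbranched models}

An unbranched model consists of a number of legs attached to the visible brane, each leg being a chain of segments. This class contains all intervals, with the visible sector on any of their branes. We set $M_i=0$ on the legs, but allow any $M_\vis$ compatible with eq.~(\ref{ghost}). We shall show that $G(p)$ is convex in the lengths for every $p>0$.

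Let us first work out what eq.~(\ref{ghost}) implies. Consider a leg whose segments have slopes $k_1,\dots,k_m$, moving away from the visible brane, and set $\ell_b=1/k_b$ and $\ell_{m+1}=0$. The brane at the end of the $b$-th segment has $\mu=M_5^3(\ell_{b+1}-\ell_b)$. If all these are negative, then $\ell_1>\dots>\ell_m>0$, and the slopes are positive and increasing. This is the case for every leg when $\mu_\vis>0$.

When $\mu_\vis<0$, there is one exceptional leg, which contains the brane with positive $\mu$. Its first slope must be negative, because all the other terms in $\mu_\vis$ are non-negative. Along this leg $\ell_b$ decreases at every step but one, and ends at zero. It is therefore negative before the exceptional step and non-negative after it, and the slopes are again increasing.

On every leg, $\sigma$ is thus convex in $y$, which is the null energy condition. We can then write it as
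\begin{equation}
\sigma(y,L)=\max_b\Big[k_b\,y-\sum_{c<b}(k_b-k_c)L_c\Big]\;.
\label{sigma}
\end{equation}
This shows that it is jointly convex in $y$ and the lengths. We use the same formula to extend $\sigma$ to $y<0$.

On a given leg, let $\varphi$ be the solution of $(e^{-4\sigma}\varphi')'=p^2e^{-2\sigma}\varphi$ with $\varphi'=0$ at the far end. We define the positive function $g$ by $g^3=-e^{4\sigma}\varphi/\varphi'$. It is continuously differentiable in $y$, tends to $+\infty$ at the far end, and obeys
\begin{equation}
g'=f(g,\sigma)\;,\qquad f(g,\sigma)=\frac13\Big(p^2e^{-2\sigma}g^4-e^{4\sigma}g^{-2}\Big)\;.
\label{riccati}
\end{equation}
The function $f$ is strictly increasing in $g$ and decreasing in $\sigma$. Each of its level curves is a graph $g=H(\sigma)$. In terms of $\theta=p^2e^{-6\sigma}g^6$, differentiation along such a curve gives
\begin{equation}
\frac1H\frac{dH}{d\sigma}=\frac{\theta+2}{2\theta+1}\;,\qquad
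\frac{d\theta}{d\sigma}=\frac{6\theta(1-\theta)}{2\theta+1}\;,\qquad
\frac1H\frac{d^2H}{d\sigma^2}=\frac{2\theta^3+27\theta^2-6\theta+4}{(2\theta+1)^3}\;.
\end{equation}
The last expression is positive for $\theta>0$. The sets $\{f\ge c\}$ are thus convex, and it is for this reason that we took a cube root in defining $g$. Denoting averages by a bar, we have for any two points
\begin{equation}
f(\bar g,\bar\sigma)\ge\min\big\{f(g_0,\sigma_0),f(g_1,\sigma_1)\big\}\;.
\label{quasi}
\end{equation}

We can now show that $g(y,L)$ is jointly convex. Take two sets of lengths, with solutions $g_0$ and $g_1$. Let $g_*$ be the solution for their average, with the last segment prolonged by a small amount $\delta$. Fix any $y_-<0$, and consider
\begin{equation}
C(y_0,y_1)=g_*\Big(\frac{y_0+y_1}2\Big)-\frac{g_0(y_0)+g_1(y_1)}2\;,
\end{equation}
with $y_0$ and $y_1$ ranging from $y_-$ to the far ends of the respective legs. The first term is bounded, thanks to the prolongation. So $C$ tends to $-\infty$ at the far ends, and attains a maximum. At this maximum each partial derivative vanishes, or is non-positive if the corresponding variable equals $y_-$. In either case $g_0'\ge g_*'$ and $g_1'\ge g_*'$.

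Suppose that the maximum were positive. We would have $g_*>\bar g$ there, and also $\sigma_*\le\bar\sigma$ by eq.~(\ref{sigma}). Eqs.~(\ref{riccati}) and (\ref{quasi}) would then give
\begin{equation}
g_*'=f(g_*,\sigma_*)>f(\bar g,\bar\sigma)\ge\min\{g_0',g_1'\}\ge g_*'\;,
\end{equation}
which is a contradiction. Hence $C\le0$. Letting $\delta\to0$, we conclude that $g$ is midpoint convex, and so convex since it is continuous.

For a single leg and $M_\vis=0$ this is all we need, because $G=g(0)^3/(2M_5^3)$. In general, each leg $a$ enters through $Y_a=g_a(0)^{-3}$, and
\begin{equation}
G=\frac1{2M_5^3\,Y}\;,\qquad Y=\sum_aY_a+\frac{p^2M_\vis^2}{2M_5^3}\;.
\label{GY}
\end{equation}
To combine the legs we need a quantitative form of convexity. Let the lengths vary along a straight line, and denote derivatives along it by dots. Consider one leg, call $k_a$ its first slope, and set $\kappa=k_a/Y_a$. Near $y=0$ we have $\sigma=k_ay$ independently of the lengths, and $g$ is smooth. At $y=0$, where $\theta=p^2/Y_a^2$, eq.~(\ref{riccati}) gives
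\begin{equation}
\dot g'=\frac23Y_a(2\theta+1)\,\dot g\;,\qquad g''=\frac29\,g\,Y_a^2D\;,\qquad
D=(2\theta+1)(\theta-1)-3\kappa(\theta+2)\;.
\end{equation}
Joint convexity means that $\ddot g\ge0$, $D\ge0$ and $\ddot g\,g''\ge\dot g'^2$. Since $-\ddot Y_a=3Y_a\ddot g/g-4\dot Y_a^2/(3Y_a)$, for $D>0$ this implies
\begin{equation}
-\ddot Y_a\ge\frac{2\dot Y_a^2}{Y_a}\,\frac{2\theta+1+2\kappa(\theta+2)}D\;.
\label{schur}
\end{equation}

This bound can be simplified with the identity
\begin{equation}
\big[2\theta+1+2\kappa(\theta+2)\big](\theta-\kappa)-\kappa D=(\theta+2)\kappa^2+3\theta\kappa+\theta(2\theta+1)\;.
\end{equation}
The right-hand side is positive, because its discriminant in $\kappa$ is $-\theta(8\theta^2+11\theta+8)$. Moreover $\theta>\kappa$. This is obvious for $k_a<0$. For $k_a>0$ it follows from $Y_a\le p^2/(2k_a)$, which is obtained by using $\sigma\ge k_ay$ and a constant trial function in eq.~(\ref{Q}). The last factor in eq.~(\ref{schur}) thus exceeds $\kappa/(\theta-\kappa)$, and we arrive at
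\begin{equation}
-\ddot Y_a\ge\frac{2\dot Y_a^2}{w_a}\;,\qquad w_a=\frac{p^2}{k_a}-Y_a\;,
\label{leg}
\end{equation}
where $w_a$ has the sign of $k_a$. This also holds for $D=0$, since then $\dot Y_a=0$ and $\ddot Y_a\le0$.

Inserting eq.~(\ref{leg}) into eq.~(\ref{GY}), we obtain
\begin{equation}
M_5^3\,Y^2\,\ddot G\ge\frac{\dot Y^2}Y+\sum_a\frac{\dot Y_a^2}{w_a}\;.
\label{Gdd}
\end{equation}
If $\mu_\vis>0$, all the $w_a$ are positive and $\ddot G\ge0$. If $\mu_\vis<0$, exactly one of them is negative, say $w_1$. In that case
\begin{equation}
Y+\sum_aw_a=p^2\Big(\sum_a\frac1{k_a}+\frac{M_\vis^2}{2M_5^3}\Big)\le\frac{p^2\mu_\vis}{M_5^3}<0\;,
\end{equation}
so that $Y+\sum_{a>1}w_a<|w_1|$. The Cauchy--Schwarz inequality, applied to $\dot Y_1=\dot Y-\sum_{a>1}\dot Y_a$, now gives
\begin{equation}
\dot Y_1^2\le|w_1|\Big(\frac{\dot Y^2}Y+\sum_{a>1}\frac{\dot Y_a^2}{w_a}\Big)\;,
\end{equation}
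and the right-hand side of eq.~(\ref{Gdd}) is again non-negative.

The Hessian in eq.~(\ref{master}) is therefore positive semi-definite at each momentum. We conclude that \emph{every ghost-free unbranched model with no localized kinetic terms outside the visible brane has $m_0^2\le0$, for all lengths and all $F$-terms}. The inequality is strict as soon as a hidden field has $F_\hid\neq0$.

\section{Branched models}

From now on all the $M_i$ vanish. The simplest branched model has a flat segment of length $L$ and radion $T$, running from the visible brane to a junction $j$. To this junction we attach $N\ge2$ throats of slope $k>0$, with radions $\omega_a=e^{-kT_a}$. The hidden sector sits at the tip of the first throat. Eq.~(\ref{tree}) becomes
\begin{equation}
\Omega=-3M_5^3\Big[T+T^\dagger+\frac1k\sum_{a=1}^N\big(1-\omega_a\omega_a^\dagger\big)\Big]
+\Phi_\vis\Phi_\vis^\dagger+\omega_1\omega_1^\dagger\,\Phi_\hid\Phi_\hid^\dagger\;.
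\label{star}
\end{equation}
There are no ghosts, and the junction has positive tension.

In each throat the solution is a combination of $z^2K_2(pz)$ and $z^2I_2(pz)$, with $z=e^{ky}/k$. Matching at the junction, and setting $\xi=p/k$, we find
\begin{eqnarray}
&&G=\frac1{2M_5^3\,p}\,\frac{1+r\,e^{-2pL}}{1-r\,e^{-2pL}}\;,\qquad r=\frac{1-\sum_au_a}{1+\sum_au_a}\;,\label{Gstar}\\
&&u_a=\frac{K_1(\xi)-R_aI_1(\xi)}{K_2(\xi)+R_aI_2(\xi)}\;,\qquad R_a=\frac{K_1(\xi/|\omega_a|)}{I_1(\xi/|\omega_a|)}\;.
\end{eqnarray}
We take the throats to be long, $|\omega_a|\ll1$. At leading order $u_a=K_1(\xi)/K_2(\xi)$, which goes from $\xi/2$ at small momentum to $1$ at large momentum.

For $p\ll k$, the throats thus act as a localized kinetic term of coefficient $NM_5^3/k$. This becomes exact if $N$ and $k$ are sent to infinity at fixed ratio, and one then recovers the reflection factor of the weakly warped models of ref.~\cite{Scrucca}. However, the size of this low-energy term does not decide the sign. A single throat with small $k$ also mimics a large kinetic term, but it has $r>0$ at all momenta. With two throats, $r$ instead tends to $-1/3$.

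Inserting eq.~(\ref{Gstar}) into eq.~(\ref{master}), and setting $x=2pL$, the contribution of $F_T$ is
\begin{equation}
m_0^2\big|_T=\frac{2J}{\pi^2}\,\frac{|F_T|^2}{M_5^3(2L)^5}\;,\qquad
J=-\frac1{24}\int_0^\infty\!dx\,x^4\,\gamma\big(re^{-x}\big)\;,
\label{J}
\end{equation}
where $\gamma(\rho)=\rho(1+\rho)/(1-\rho)^3=\sum_{n\ge1}n^2\rho^n$. For $kL\to0$ the coefficient $r$ tends to $-r_0$, with $r_0=(N-1)/(N+1)$. Then $J$ tends to $-{\rm Li}_3(-r_0)$, which is about $0.32$ for $N=2$.

A small value of $kL$ is in fact not needed. Assume only that $kL\le1/2$, so that $\xi\ge x$. From $K_2=K_0+2K_1/\xi$ and $K_0<K_1<K_2$ we get $x/(x+2)<K_1/K_2<1$, and hence
\begin{equation}
-r_0<r<\frac{2-(N-1)x}{2+(N+1)x}\;.
\label{rbound}
\end{equation}
Consider first the term of $\gamma$ that is linear in $\rho=re^{-x}$. The function $x[(N-1)x-2]/[(N+1)x+2]$ is convex for $x\ge0$, and the probability measure $x^3e^{-x}dx/6$ has mean $4$. Jensen's inequality then gives
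\begin{equation}
-\frac1{24}\int_0^\infty\!dx\,x^4\,r\,e^{-x}\ge\frac{2N-3}{2N+3}\;.
\end{equation}

Consider next the remainder $\gamma(\rho)-\rho=\rho^2(4-3\rho+\rho^2)/(1-\rho)^3$. Where $\rho\le0$, it is at most $4\rho^2\le4r_0^2e^{-2x}$. Where $\rho>0$, eq.~(\ref{rbound}) gives $r<(2-x)/(2+x)\le e^{-x}$, and the remainder is at most $\sum_{n\ge2}n^2e^{-2nx}$. Integrating both bounds over all $x$, we obtain
\begin{equation}
J\ge\frac{2N-3}{2N+3}-\frac{r_0^2}8-\frac{\zeta(3)-1}{32}>0.12\qquad\Big(N\ge2\,,\;kL\le\frac12\Big)\;.
\label{Jbound}
\end{equation}
The last inequality is checked directly for $N=2$. For $N\ge3$ it holds because the first term is at least $1/3$. The radion-mediated squared mass is thus positive.

The other auxiliary fields give negative contributions, but these come only from $p\lesssim k|\omega_a|$ and are suppressed by the warping. In this range of momenta we have, at leading order in the $\omega_a$,
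\begin{equation}
G_{\vis j}=\frac1{p^2\MP^2}\;,\qquad G_{\vis\hid}=\frac{s}{2I_1(s)}\,G_{\vis j}\;,\qquad
u_a-\frac{K_1(\xi)}{K_2(\xi)}=-\frac14R_a\,\xi^3\;,
\end{equation}
where $s=\xi/|\omega_1|$ and $\MP^2=M_5^3(2L+N/k)$. A change $\delta u_a$ changes $G$ by $-2M_5^3\,p\,G_{\vis j}^2\,\delta u_a$. The two integrals that appear are related by an integration by parts, since $(K_1/I_1)'=-1/(sI_1^2)$. They give the constant of refs.~\cite{GRRST,Scrucca},
\begin{equation}
c_{\rm w}=\frac12\int_0^\infty\!ds\,s^3\frac{K_1(s)}{I_1(s)}=\frac18\int_0^\infty\!ds\,\frac{s^3}{I_1(s)^2}\approx1.165\;.
\end{equation}
Keeping the leading power of the $\omega_a$ in each coefficient, the complete result is
\begin{equation}
m_0^2=\frac{2J}{\pi^2}\frac{|F_T|^2}{M_5^3(2L)^5}
-\frac{c_{\rm w}k^2}{18\pi^2\MP^4}\Big[|\omega_1|^4|F_\hid|^2+\frac{6M_5^3}k\sum_a|\omega_a|^2|F_{\omega_a}|^2\Big]\;,
\label{mstar}
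\end{equation}
up to mixed terms of order $|\omega_a|^3|F_T||F_{\omega_a}|$ and smaller.

The change of sign is not special to this model. Consider any branched tree, and let $j$ be the first junction met along some path from the visible brane. Suppose that $N+1\ge3$ segments meet at $j$, and $d$ at the visible brane. In fixed units, give length $\lambda L$ to the first segment of the path, $\lambda^2$ to its other segments, and $\sqrt\lambda$ to all the remaining ones. Then rescale $y$ by $\lambda$ and $p$ by $1/\lambda$, and let $\lambda\to0$. The function $\sigma$ tends uniformly to zero, the path reduces to one segment of length $L$, and the other segments become semi-infinite. The rescaled propagator tends to
\begin{equation}
G=\frac1{2M_5^3\,p\,d}\Big[1+\frac{2\rho}{d+(d-2)\rho}\Big]\;,\qquad\rho=-r_0\,e^{-2pL}\;.
\end{equation}
The second term in the bracket is negative at all momenta. By scaling, its contribution to $\Delta Z$ is $-c/L^3$ with $c>0$, which is strictly concave.

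The limit can be taken under the integral for differences of $\Delta Z$ between two values of $L$. Indeed, the Dirichlet and Neumann bounds following eq.~(\ref{DZ}) show that the difference of the propagators is $O(p^{-2})$ at small $p$ and exponentially small at large $p$, uniformly in $\lambda$. Since a limit of convex functions is convex, $\Delta Z$ cannot be convex in $L$ for small $\lambda$. We conclude that \emph{every ghost-free branched model without localized kinetic terms has $m_0^2>0$ in an open set of lengths and $F$-terms}. Together with the previous section, this proves the criterion stated in the introduction.

\section{Stabilized models}

It remains to show that $F_T$ can dominate eq.~(\ref{mstar}) in an actual vacuum. We use the superpotentials of refs.~\cite{LSflat,LSwarp}, which arise from gaugino condensation and are of the same kind as those used in ref.~\cite{Scrucca}:
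\begin{equation}
W=W_0+A\,e^{-\beta T}+\sum_aW_a(\omega_a)+M_{\rm susy}^2\,\Phi_\hid\,\omega_1^3\;,\qquad
W_a=B_a\omega_a^3+C_a\omega_a^n\;.
\end{equation}
The hidden scalar is held near the origin by a quartic term in its K\"ahler function. It contributes the vacuum energy $V_\hid=|\omega_1|^2|F_\hid|^2=M_{\rm susy}^4|\omega_1|^4$.

For $n\neq3$, each throat has a supersymmetric minimum at $\omega_a^{n-3}=-3B_a/(nC_a)$, with mass $m_a=k|W_a''|/(3M_5^3)$. The position and the mass can be chosen independently. After supersymmetry breaking, the equations for $\omega_a$ and its auxiliary field read
\begin{equation}
W_a''F_{\omega_a}+2W_a'F_S=\frac{\partial V_\hid}{\partial\omega_a}\;,\qquad
W_a'=-\frac{3M_5^3}k\big(F_{\omega_a}+\omega_aF_S\big)^*\;.
\end{equation}
We shall find that $V_\hid\sim\MP^2|F_S|^2$, and these equations then give $|F_{\omega_a}|\lesssim|F_S|^2/(|\omega_a|m_a)$ for large $m_a$. We take $m_a$ much larger than $|F_S/\omega_a|$ and than the mass of $T$. The $\omega_a$ are then frozen, their $F$-terms are negligible in eq.~(\ref{mstar}), and the values of the $W_a$ can be absorbed into $W_0$.

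The remaining problem can be solved exactly. We define $E=Ae^{-\beta T}$ and
\begin{equation}
t=\beta L\;,\qquad\epsilon=\frac N{2kL}\;,\qquad\tau=\frac{\beta\MP^2}{M_5^3}=2t\,(1+\epsilon)\;.
\end{equation}
Eliminating the auxiliary fields in the conformal frame gives
\begin{eqnarray}
&&F_S^*=-\frac{\beta E}{3M_5^3}\;,\qquad F_T^*=\frac{3W_0+(\tau+3)E}{3M_5^3}\;,\\
&&V=\frac\beta{3M_5^3}\Big[(\tau+6)|E|^2+6\,{\rm Re}\,(W_0^*E)\Big]+V_\hid\;.
\end{eqnarray}
At a stationary point with $V=0$, the passage to the Einstein frame only multiplies the Hessian by a positive factor. Such a point exists at any chosen value of $L$, with $E$ real and positive, if
\begin{equation}
W_0=-\frac{\tau+5}3\,E\;,\qquad V_\hid=\frac{\beta(\tau+4)E^2}{3M_5^3}\;.
\end{equation}
The first relation fixes the length, and the second is the usual tuning of the cosmological constant. The Hessian in ${\rm Re}\,T$ and ${\rm Im}\,T$ is diagonal, with entries $2\tau+6$ and $2\tau+10$ in units of $\beta^3E^2/(3M_5^3)$. The vacuum is therefore locally stable, and it has
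\begin{equation}
\frac{F_T}{2L}=\frac{F_S}t\;,\qquad V_\hid=3\MP^2|F_S|^2\Big(1+\frac4\tau\Big)\;,\qquad m_{3/2}=|F_S|\Big(1+\frac2\tau\Big)\;.
\end{equation}

We now substitute these values into eq.~(\ref{mstar}). In terms of $M_{\rm KK}=1/L$ and the loop factor $\alpha_{\rm gra}=M_{\rm KK}^2/(16\pi^2\MP^2)$, the result is
\begin{equation}
m_0^2=8\,\alpha_{\rm gra}|F_S|^2\bigg[\frac{(1+\epsilon)J}{t^2}-\frac{c_{\rm w}}3(kL)^2\Big(1+\frac4\tau\Big)|\omega_1|^2\bigg]\;.
\label{final}
\end{equation}
The positive term is suppressed by $1/t^2$, and $t$ is large when the bulk gauge theory is weakly coupled at the compactification scale. In the two-brane model, this suppression must be overcome by a localized kinetic term about $t^2$ times larger than the bulk contribution to $\MP^2$ \cite{Scrucca}. Here it is enough that the hidden throat be of order $\ln t$ curvature radii long.

Take for instance $N=2$ and $kL=1/2$, so that $\epsilon=2$ and $\tau=6t$. By eq.~(\ref{Jbound}), the first term in the bracket exceeds $0.36/t^2$. For $t\ge1$, the second is smaller than $0.17\,|\omega_1|^2$. For long throats with $|\omega_1|\le1/t$, we thus have
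\begin{equation}
m_0^2>\frac32\,\frac{\alpha_{\rm gra}}{t^2}\,|F_S|^2\;.
\end{equation}
The anomaly-mediated squared masses are of order $\alpha_{\rm gau}^2|F_S|^2$, where $\alpha_{\rm gau}$ is the gauge loop factor. The sleptons therefore become non-tachyonic when $M_{\rm KK}/\MP$ reaches a value of order $4\pi t\,\alpha_{\rm gau}$, and the scalar and gaugino masses are then both of order $\alpha_{\rm gau}m_{3/2}$. The 5D loop expansion parameter is of order $t^2\alpha_{\rm gau}^2$, as in the weakly warped model of ref.~\cite{Scrucca}, so the computation is under control for $t\,\alpha_{\rm gau}\ll1$.

\section{Conclusions}

With $F$-type breaking and no localized kinetic terms, the shape of the extra dimension decides whether gravitational loops can give positive scalar squared masses. On a ghost-free interval they cannot, so no chain of further branes and warped segments can do the job of the large localized term required in the two-brane model. One junction away from the visible brane is sufficient, and three segments give a stabilized model with a universal and positive contribution. The assumption of a common $M_5$ matters for the first statement. Indeed, $N$ equal throats give the same propagator $G$ as a single throat with $M_5^3$ multiplied by $N$, so a step in the 5D Planck mass can also reverse the sign.

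We have treated the junction, like the branes themselves, as an element of the effective theory, and have not derived it from a string compactification. Nor have we computed the flavour-violating corrections from higher-derivative brane operators. According to the estimates of ref.~\cite{GRS}, these grow with the 5D loop parameter, and would thus favour moderate values of $t$.

\begin{thebibliography}{99}

\bibitem{RS} L.~Randall and R.~Sundrum, Nucl.\ Phys.\ B {\bf 557} (1999) 79 [hep-th/9810155].

\bibitem{GLMR} G.~F.~Giudice, M.~A.~Luty, H.~Murayama and R.~Rattazzi, JHEP {\bf 12} (1998) 027 [hep-ph/9810442].

\bibitem{CLMP} Z.~Chacko, M.~A.~Luty, I.~Maksymyk and E.~Pont\'on, JHEP {\bf 04} (2000) 001 [hep-ph/9905390].

\bibitem{GR} T.~Gherghetta and A.~Riotto, Nucl.\ Phys.\ B {\bf 623} (2002) 97 [hep-th/0110022].

\bibitem{RSS} R.~Rattazzi, C.~A.~Scrucca and A.~Strumia, Nucl.\ Phys.\ B {\bf 674} (2003) 171 [hep-th/0305184].

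\bibitem{Buch} I.~L.~Buchbinder {\it et al.}, Phys.\ Rev.\ D {\bf 70} (2004) 025008 [hep-th/0305169].

\bibitem{GRRST} T.~Gregoire, R.~Rattazzi, C.~A.~Scrucca, A.~Strumia and E.~Trincherini, {\it Gravitational quantum corrections in warped supersymmetric brane worlds}, hep-th/0411216.

\bibitem{Sakamura} Y.~Sakamura, {\it One-loop K\"ahler potential in 5D gauged supergravity with generic prepotential}, arXiv:1302.7244.

\bibitem{Scrucca} C.~A.~Scrucca, {\it Mediation of supersymmetry breaking in extra dimensions}, hep-th/0412237.

\bibitem{Falkowski} A.~Falkowski, {\it On the one-loop K\"ahler potential in five-dimensional brane-world supergravity}, hep-th/0502072.

\bibitem{GRS} T.~Gregoire, R.~Rattazzi and C.~A.~Scrucca, {\it D-type supersymmetry breaking and brane-to-brane gravity mediation}, hep-ph/0505126.

\bibitem{SS} M.~Son and R.~Sundrum, {\it Anomaly-mediation and sequestering from a higher-dimensional viewpoint}, arXiv:0801.4789.

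\bibitem{KMPP} I.~I.~Kogan, S.~Mouslopoulos, A.~Papazoglou and L.~Pilo, {\it Radion in multibrane world}, hep-th/0105255.

\bibitem{BF} J.~K.~Bloomfield and \'E.~\'E.~Flanagan, {\it Gravitational interactions in a general multibrane model}, arXiv:1009.4686.

\bibitem{DKKLS} S.~Dimopoulos, S.~Kachru, N.~Kaloper, A.~Lawrence and E.~Silverstein, {\it Generating small numbers by tunneling in multi-throat compactifications}, hep-th/0106128.

\bibitem{CCGT} G.~Cacciapaglia, C.~Cs\'aki, C.~Grojean and J.~Terning, {\it Field theory on multi-throat backgrounds}, hep-ph/0604218.

\bibitem{FKW} S.~A.~Fulling, L.~Kaplan and J.~H.~Wilson, {\it Vacuum energy and repulsive Casimir forces in quantum star graphs}, quant-ph/0703248.

\bibitem{Prekopa} A.~Pr\'ekopa, Acta Sci.\ Math.\ (Szeged) {\bf 34} (1973) 335.

\bibitem{Korevaar} N.~J.~Korevaar, Indiana Univ.\ Math.\ J.\ {\bf 32} (1983) 603.

\bibitem{offshell} M.~Zucker, Phys.\ Rev.\ D {\bf 64} (2001) 024024 [hep-th/0009083]; T.~Kugo and K.~Ohashi, Prog.\ Theor.\ Phys.\ {\bf 108} (2002) 203 [hep-th/0203276].

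\bibitem{BNZ} J.~Bagger, D.~Nemeschansky and R.-J.~Zhang, {\it Supersymmetric radion in the Randall--Sundrum scenario}, hep-th/0012163.

\bibitem{LSwarp} M.~A.~Luty and R.~Sundrum, Phys.\ Rev.\ D {\bf 64} (2001) 065012 [hep-th/0012158].

\bibitem{LLP} W.~D.~Linch III, M.~A.~Luty and J.~Phillips, Phys.\ Rev.\ D {\bf 68} (2003) 025008 [hep-th/0209060].

\bibitem{LSflat} M.~A.~Luty and R.~Sundrum, Phys.\ Rev.\ D {\bf 62} (2000) 035008 [hep-th/9910202].

\end{thebibliography}

\end{document}
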